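\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A robust Chung--Fuchs theorem for self-interacting random walks without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. A self-interacting random walk in $\R^d$ draws each step from one of $k$ given laws, chosen in the light of the past. We determine the dimensions in which all such walks are transient when no moment condition is imposed. For symmetric, genuinely $d$-dimensional laws, transience is guaranteed if and only if
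\[
d\geq\max\{3,2k\}.
\]
The threshold known for laws with $2+\beta$ moments is $\max\{3,k+1\}$, so heavy tails essentially double the critical dimension. We also locate the change: the threshold is $\max\{3,2k\}$ under a moment of any order $p<2$, and $\max\{3,k+1\}$ under a moment of order $p\geq2$. Transience in dimension $2k$ follows from an energy inequality for occupation measures. In dimension $2k-1$ we construct a recurrent Markov chain from $k-1$ nearest-neighbour laws and a single heavy-tailed law.\newline

\textbf{MSC-classification}. 60G50, 60J10, 60J45, 60G42, 93E20

\section{Introduction}

Transience in high dimensions is one of the few properties of a random walk that require no information about its tails. Chung and Fuchs \cite{CF} proved that a random walk in $\R^d$, $d\geq3$, tends to infinity as soon as its steps span the space. In this paper we find the form this theorem takes when the step law is uncertain. We are given laws $\mu_1,\dots,\mu_k$, and before each step an adversary who knows the past chooses one of them. The problem is to decide in which dimensions the walk escapes whatever the adversary does.

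On the line, switching between laws has been studied since the work of Kemperman \cite{Kem} and Rogozin and Foss \cite{RF} on oscillating walks; see also Durrett, Kesten and Lawler \cite{DKL}. In higher dimensions the subject starts with Benjamini, Kozma and Schapira \cite{BKS}, who considered walks that use one law at the first visit to a site and another at later visits. Peres, Popov and Sousi \cite{PPS} treated arbitrary adapted rules, for centred laws with a finite moment of order $2+\beta$, $\beta>0$. They proved transience whenever the covariance matrices $Q_i$ satisfy
\begin{equation}
\tr Q_i>2\lambda_{\max}(Q_i),\qquad i=1,\dots,k,\label{trace}
\end{equation}
in some system of linear coordinates. They deduced that two laws always give a transient walk in dimension three, and they constructed recurrent walks with $d$ laws in dimension $d$. Further recurrent walks with zero drift appear in \cite{GMMW}. Eldan, Nazarov and Peres \cite{ENP} then showed that (\ref{trace}) can be arranged whenever $d\geq3$ and $k\leq d-1$. Under $2+\beta$ moments, therefore, the answer is
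\[
d\geq\max\{3,k+1\}.
\]

These results do not contain the Chung--Fuchs theorem, and to our knowledge the problem without moments has remained open for every $k\geq2$. Two obstacles arise. There are no covariance matrices to balance, and the shape of a law may keep changing from one scale to the next. In addition, the Lyapunov functions $|x|^{-\gamma}$ of \cite{PPS} cannot be used, because the adversary may steer the walk to a point from which a single long jump leads to the origin.

It turns out that the answer itself changes. For symmetric laws it is
\[
d\geq\max\{3,2k\}.
\]
For $k=1$ this is the Chung--Fuchs threshold. For $k=2$ it says that two laws always give a transient walk in $\R^4$, but need not do so in $\R^3$.

For transience we use the convolution of the Green functions of all $k$ laws. This is the potential kernel of the associated $k$-parameter walk, an object familiar from the theory of additive L\'evy processes (see \cite{KX}). It is finite when $d\geq2k+1$, which quickly settles that range. For $d=2k$ it may diverge, and we must use the fact that an adapted walk has only one time parameter. The occupation measures of the $k$ laws give vectors with nonnegative inner products in a suitable Hilbert space, so each is bounded in norm by their sum. This gains a square root over the linear estimate, which is enough for the Borel--Cantelli lemma.

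For recurrence we split $\Z^{2k-1}$ into a line and $k-1$ planes. Each plane is served by a nearest-neighbour law, and the line by a heavy-tailed law. A planar walk has no inward drift on the logarithmic scale, but it easily comes very close to \emph{some} point of a coarse arithmetic progression. Long jumps of the heavy-tailed law then carry that point to the origin, and many scales are skipped at almost no cost. By nesting the scales, one heavy-tailed law can do this for all the planes.

Section 2 introduces the model. Section 3 contains the assumptions, the main theorem and the laws used in the recurrent example. The theorem is proved in Section 4, apart from three estimates for ordinary random walks, which are proved in the Appendix.

\section{Preliminaries on self-interacting random walks}

Let $\mu_1,\dots,\mu_k$ be probability measures on $\R^d$. We write $\mu_iv(x)=\int v(x+y)\mu_i(dy)$ and $\N=\{1,2,\dots\}$.

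\begin{definition}
A process $(X_n)_{n\geq0}$ adapted to a filtration $(\mathcal F_n)$ is a self-interacting walk generated by $\mu_1,\dots,\mu_k$ if there are $\mathcal F_n$-measurable indices $I_n\in\{1,\dots,k\}$ such that $X_{n+1}-X_n$ has conditional law $\mu_{I_n}$ given $\mathcal F_n$. The family $\{\mu_1,\dots,\mu_k\}$ is robustly transient if $|X_n|\to\infty$ almost surely for every such walk.
\end{definition}

\begin{remark}
Maximizing over the indices $I_n$ amounts to summing random variables that are i.i.d.\ in the sense of Peng \cite{Peng}, with sublinear distribution $\varphi\mapsto\max_i\int\varphi\,d\mu_i$. Robust transience says that these sums tend to infinity under every law in the corresponding family.
\end{remark}

The simplest rules depend only on the current position. If the laws are carried by $\Z^d$, a \emph{colouring} $\mathsf c:\Z^d\to\{1,\dots,k\}$ defines a Markov chain through $I_n=\mathsf c(X_n)$.

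\begin{definition}
A function $v$ with values in $[0,1]$ is jointly superharmonic if $\mu_iv\leq v$ for all $i$.
\end{definition}

For such $v$, the process $v(X_n)$ is a supermartingale for every self-interacting walk. In the other direction, a Liouville property produces a recurrent colouring. The argument is a simple instance of Ornstein's construction of stationary strategies \cite{Orn}.

\begin{lemma}
\label{colouring}Let the $\mu_i$ be carried by $\Z^d$, and let each of them charge all $2d$ unit vectors. Suppose that every jointly superharmonic $v$ on $\Z^d$ satisfies $v\geq v(0)$. Then some colouring defines an irreducible recurrent Markov chain.
\end{lemma}

\begin{proof}
Under any colouring the chain is irreducible and leaves each finite set almost surely. Suppose that a finite box $\Lambda\ni0$ has been coloured, and let $n\in\N$. There is $\theta>0$ such that, from each point of $\Lambda$, the chain reaches $0$ before leaving $\Lambda$ with probability at least $\theta$.

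For a larger box $\Lambda'$, let $v_{\Lambda'}$ be the minimal nonnegative function that equals $1$ on $\Lambda$, equals $0$ outside $\Lambda'$, and solves $v=\max_i\mu_iv$ on $\Lambda'\setminus\Lambda$. Colour each point of $\Lambda'\setminus\Lambda$ with a maximizing index. Then $v_{\Lambda'}$ is the probability of entering $\Lambda$ before leaving $\Lambda'$. As $\Lambda'\uparrow\Z^d$, these functions increase to a jointly superharmonic function equal to $1$ at the origin, hence to the constant $1$.

The finitely many exit distributions from $\Lambda$ do not depend on $\Lambda'$. We can therefore choose $\Lambda'$ so that, after its first exit from $\Lambda$, the chain re-enters $\Lambda$ before leaving $\Lambda'$ with probability at least $1-\theta/n$. Let $f$ be the largest probability, over starting points in $\Lambda$, of leaving $\Lambda'$ before reaching $0$. Then $f\leq\theta/n+(1-\theta)f$, so $f\leq1/n$.

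Repeat this for $n=1,2,\dots$, with boxes increasing to $\Z^d$. The resulting chain reaches $0$ almost surely from every point.
\end{proof}

\section{Main results}

We consider two assumptions.

\begin{description}
\item[(A1)] (Nondegeneracy) The support of each $\mu_i$ spans $\R^d$.
\item[(A2)] (Symmetry) Each $\mu_i$ is invariant under $y\mapsto-y$.
\end{description}

\subsection{Discussion on the conditions (A1)--(A2)}

Condition (A1) is the hypothesis of the Chung--Fuchs theorem. It has to be imposed on every law, since the adversary may use one law throughout. Set
\[
\psi_i(\xi)=1-\int e^{\mathrm i\xi\cdot y}\mu_i(dy).
\]
Under (A1), the restriction of $\mu_i$ to a large ball already spans $\R^d$. Since $1-\cos t\geq2t^2/\pi^2$ for $|t|\leq\pi$, there are $c_0,r_0>0$ such that
\begin{equation}
\operatorname{Re}\psi_i(\xi)\geq c_0|\xi|^2\qquad\text{for }|\xi|\leq r_0,\quad i=1,\dots,k.\label{lower}
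\end{equation}

Condition (A2) replaces the zero mean assumption of \cite{PPS,ENP}, which has no meaning for non-integrable steps. It makes each $\psi_i$ real and nonnegative. We need it only in dimension $2k$.

\subsection{The robust Chung--Fuchs theorem}

\begin{theorem}
\label{main}Let $d,k\in\N$.
\begin{description}
\item[(i)] If (A1)--(A2) hold and $d\geq\max\{3,2k\}$, then $\{\mu_1,\dots,\mu_k\}$ is robustly transient. If $d\geq2k+1$, then (A1) alone suffices, and the expected number of visits to a given ball is bounded uniformly over all self-interacting walks.

\item[(ii)] Let $k\geq2$, $d\leq2k-1$ and $\alpha\in(5/3,2)$. There are $k$ laws on $\Z^d$ satisfying (A1)--(A2), and a colouring of $\Z^d$, for which the Markov chain is irreducible and recurrent. All but one of the laws are carried by the origin and its nearest neighbours. The remaining law gives mass $O(R^{-\alpha})$ to $\{|y|>R\}$.

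\item[(iii)] If (A1) holds, the laws have mean zero and finite second moments, and $d\geq\max\{3,k+1\}$, then $\{\mu_1,\dots,\mu_k\}$ is robustly transient.
\end{description}
\end{theorem}

This determines the critical dimension under a moment condition of any order, with $p=0$ meaning no condition.

\begin{corollary}
Let $p\geq0$. Every family of $k$ laws on $\R^d$ that satisfies (A1)--(A2) and has finite moments of order $p$ is robustly transient if and only if
\[
d\geq\begin{cases}\max\{3,2k\},&0\leq p<2,\\ \max\{3,k+1\},&p\geq2.\end{cases}
\]
\end{corollary}

\begin{proof}
Sufficiency is given by (i) and (iii). For $d\leq2$, simple random walk is recurrent. For $p<2$ and $3\leq d\leq2k-1$, apply (ii) with $\alpha>p$. For $p\geq2$ and $3\leq d\leq k$, use the example of \cite{PPS}: for each $d\geq3$ there are $d$ symmetric nearest-neighbour laws on $\Z^d$, each satisfying (A1), that generate a recurrent walk.
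\end{proof}

\begin{remark}
For $k\geq2$ and laws subject only to (A1), the theorem decides every dimension except $d=2k$. We do not know whether (A2) can be dropped in that dimension.
\end{remark}

\subsection{An example}
\label{example}

We describe the laws in part (ii) for $d=2k-1$. Put $q=k-1$ and number the laws $0,1,\dots,q$. Write the points of $\Z^{2q+1}$ as
\[
x=(z,w_1,\dots,w_q)\in\Z\times(\Z^2)^q.
\]
Let $e_0$ be the unit vector of the $z$-axis, and let $e_j,e_j'$ be the two unit vectors of the $j$th plane. Denote by $\langle y\rangle$ the uniform law on $\{y,-y\}$.

The parameters are even integers $2\leq P_1\leq\dots\leq P_q$, a number $\Delta\geq3P_q$ and an integer $H\geq2$, to be chosen in this order. With $\mathcal O=\{0\}\cup\{1,3,5,\dots\}$, define
\begin{align*}
\nu_*&=H^{-2\Delta}\Big(\langle e_0\rangle+\sum_{j=1}^q\big(\langle e_j\rangle+\langle e_j'\rangle\big)\Big),\\
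\nu_j&=\nu_*+\langle e_j\rangle+\langle e_j'\rangle,\qquad j=1,\dots,q,\\
\nu_0&=\nu_*+\sum_{n\in\mathcal O}H^{-\alpha n}\langle H^ne_0\rangle+\sum_{j=1}^q\sum_{u\in P_j\N}H^{-\alpha u}\langle H^ue_j\rangle,
\end{align*}
and let $\mu_j=\nu_j/\nu_j(\Z^d)$ for $j=0,\dots,q$. These laws are symmetric and charge all unit vectors. Set $\eta=2-\alpha\in(0,1/3)$. Summing geometric series gives
\begin{equation}
\nu_0(|y|>R)\leq CR^{-\alpha},\qquad\int_{|y|\leq R}|y|^2\nu_0(dy)\leq CR^{\eta},\qquad R\geq1,\label{tails}
\end{equation}
where $C$ depends only on $\alpha$ and $q$.

\section{Proof of Theorem \ref{main}}

\subsection{Outline of the proof}

\textbf{(i)} In Section \ref{occupation} we derive a Fourier identity for the discounted occupation measures of the $k$ laws. It gives transience for $d\geq2k+1$.

\textbf{(ii)} In Section \ref{critical} we take the squared norm of the same identity and obtain transience for $d=2k\geq4$.

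\textbf{(iii)} In Section \ref{recurrence} we show that the laws of Section \ref{example} can drive the walk inwards, adding one plane at a time. Lemma \ref{colouring} then gives a recurrent chain.

\textbf{(iv)} In Section \ref{variance} we treat laws with finite variance, by truncating the steps and correcting the Lyapunov function of \cite{PPS}.

\subsection{The occupation measures}
\label{occupation}

Assume (A1), and fix a self-interacting walk and a radius $R>0$. It suffices to show that the ball $\{|x|\leq R\}$ is visited finitely often.

Let $f\geq0$ be a smooth even function, not identically zero, supported in $\{|\xi|\leq\frac12\min(r_0,1/R)\}$. Put $\kappa=f*f$ and
\[
K(x)=\int e^{\mathrm i\xi\cdot x}\kappa(\xi)d\xi=\Big(\int\cos(\xi\cdot x)f(\xi)d\xi\Big)^2\geq0.
\]
Then (\ref{lower}) holds on the support of $\kappa$, and
\begin{equation}
\cos(\xi\cdot x)\geq\tfrac12\qquad\text{for }|x|\leq R,\quad\xi\in\operatorname{supp}\kappa.\label{cos}
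\end{equation}
For $\lambda>0$, the function $(\lambda+\psi_l)^{-1}$ is the Fourier transform of the positive measure $\sum_{n\geq0}(1+\lambda)^{-n-1}\mu_l^{*n}$. Hence, for every $J\subset\{1,\dots,k\}$,
\begin{equation}
K_J^\lambda(x):=\int\frac{e^{\mathrm i\xi\cdot x}\kappa(\xi)}{\prod_{l\notin J}(\lambda+\psi_l(\xi))}d\xi\geq(1+\lambda)^{-k}K(x)\geq0.\label{positive}
\end{equation}

Define the finite measures
\[
m_i^\lambda=\sum_{n\geq0}(1+\lambda)^{-n-1}\Prob(X_n\in\cdot\,,\ I_n=i)
\]
and the functions
\[
a_i^\lambda(\xi)=(\lambda+\psi_i(\xi))\int e^{\mathrm i\xi\cdot x}m_i^\lambda(dx).
\]
By the definition of the walk,
\[
\E e^{\mathrm i\xi\cdot X_{n+1}}=\sum_{i=1}^k(1-\psi_i(\xi))\,\E[e^{\mathrm i\xi\cdot X_n};I_n=i].
\]
Multiplying by $(1+\lambda)^{-n-1}$ and summing over $n$ gives
\begin{equation}
\sum_{i=1}^ka_i^\lambda(\xi)=\E e^{\mathrm i\xi\cdot X_0}.\label{identity}
\end{equation}
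Finally, set
\[
A(\lambda)=\int\frac{\kappa(\xi)}{\prod_{l=1}^k|\lambda+\psi_l(\xi)|}d\xi .
\]
This increases, as $\lambda\downarrow0$, to a limit $A(0)\in(0,\infty]$.

\begin{lemma}
\label{linear}We have $\sum_{n\geq0}\E K(X_n)\leq A(0)$.
\end{lemma}

\begin{proof}
Integrating (\ref{identity}) against $\kappa/\prod_l(\lambda+\psi_l)$ gives $\sum_i\int K_{\{i\}}^\lambda dm_i^\lambda\leq A(\lambda)$. Apply (\ref{positive}) and let $\lambda\downarrow0$.
\end{proof}

By (\ref{cos}), $K$ has a positive lower bound on the ball. So if $A(0)<\infty$, the expected number of visits to the ball is bounded independently of the walk. By (\ref{lower}),
\[
A(0)\leq C\int_{|\xi|\leq r_0}|\xi|^{-2k}d\xi,
\]
which is finite for $d\geq2k+1$. This proves part (i) in that range.

\subsection{The critical dimension}
\label{critical}

Now assume (A1)--(A2) and $d=2k\geq4$. By Lemma \ref{linear} we may suppose that $A(0)=\infty$. The positive measure
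\[
\pi_\lambda(d\xi)=\frac{\kappa(\xi)}{\prod_{l=1}^k(\lambda+\psi_l(\xi))}d\xi
\]
has total mass $A(\lambda)$. The next inequality is the main point of the argument.

\begin{lemma}
\label{energy}For every $\lambda>0$,
\[
\sum_{i=1}^k\int|a_i^\lambda|^2d\pi_\lambda\leq A(\lambda).
\]
\end{lemma}

\begin{proof}
Let $i\neq j$. As $\psi_i$ and $\psi_j$ are real, the factors $\lambda+\psi_i$ and $\lambda+\psi_j$ cancel against the density of $\pi_\lambda$. Thus, by (\ref{positive}),
\[
\int a_i^\lambda\,\overline{a_j^\lambda}\,d\pi_\lambda=\iint K_{\{i,j\}}^\lambda(x-y)\,m_i^\lambda(dx)\,m_j^\lambda(dy)\geq0.
\]
The sum in the statement is therefore at most $\int|\sum_ia_i^\lambda|^2d\pi_\lambda$. This is at most $A(\lambda)$ by (\ref{identity}).
\end{proof}

For $N\in\N$ write $A_N=A(1/N)$ and $g_N=K_\emptyset^{1/N}$. By (\ref{positive}) and (\ref{cos}), $g_N\geq0$ everywhere and $g_N\geq A_N/2$ on the ball. Since $(1+1/N)g_N-\mu_ig_N=K_{\{i\}}^{1/N}\geq0$, we also have
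\begin{equation}
\mu_ig_N\leq g_N+\tfrac1Ng_N,\qquad i=1,\dots,k.\label{almost}
\end{equation}
The energy inequality controls the accumulated effect of the last term.

\begin{lemma}
\label{error}There is a constant $C$ such that, for all $N\leq N'$,
\[
\frac1N\sum_{n<N'}\E g_N(X_n)\leq C\sqrt{A_{N'}}.
\]
\end{lemma}

\begin{proof}
Put $\lambda=1/N$ and $\lambda'=1/N'$. For $n<N'$ we have $(1+\lambda')^{-n-1}\geq1/e$, so the left side is at most $e\sum_i\lambda\int g_N\,dm_i^{\lambda'}$. By Fubini's theorem,
\[
\lambda\int g_N\,dm_i^{\lambda'}=\int a_i^{\lambda'}h_i\,d\pi_{\lambda'},\qquad\text{where }h_i=\lambda\,\frac{\prod_{l\neq i}(\lambda'+\psi_l)}{\prod_l(\lambda+\psi_l)}.
\]
Using $\lambda'\leq\lambda$ and then (\ref{lower}), we obtain
\begin{align*}
\int h_i^2\,d\pi_{\lambda'}&=\int\frac{\lambda^2\kappa\prod_{l\neq i}(\lambda'+\psi_l)}{(\lambda'+\psi_i)\prod_l(\lambda+\psi_l)^2}d\xi\leq\int\frac{\lambda^2\kappa}{\psi_i(\lambda+\psi_i)\prod_l(\lambda+\psi_l)}d\xi\\
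&\leq C\int_{\R^{2k}}\frac{\lambda^2\,d\xi}{|\xi|^2(\lambda+|\xi|^2)^{k+1}}=C\int_{\R^{2k}}\frac{d\zeta}{|\zeta|^2(1+|\zeta|^2)^{k+1}}.
\end{align*}
The last integral is finite because $2k>2$. The Cauchy--Schwarz inequality and Lemma \ref{energy} finish the proof.
\end{proof}

Fix $N\leq N'$. By Lemma \ref{error} there is $n_0<N$ with $\E g_N(X_{n_0})\leq C\sqrt{A_{N'}}$. Let
\[
\tau=\inf\{n\geq n_0:|X_n|\leq R\}\wedge N'.
\]
By (\ref{almost}) and optional stopping,
\[
\E g_N(X_\tau)\leq\E g_N(X_{n_0})+\frac1N\sum_{n<N'}\E g_N(X_n)\leq2C\sqrt{A_{N'}}.
\]
Consequently
\begin{equation}
\Prob\big(|X_n|\leq R\text{ for some }n\in[N,N']\big)\leq\frac{4C\sqrt{A_{N'}}}{A_N}.\label{window}
\end{equation}

Let $N_j$ be the least $N$ with $A_N\geq2^j$. Then $N_j\to\infty$. Since $A_{N+1}\leq2^kA_N$, we have $A_{N_j}\leq2^{j+k}$ for large $j$. For the interval $[N_j,N_{j+1}]$, the bound (\ref{window}) is thus $O(2^{-j/2})$. By the Borel--Cantelli lemma, the ball is visited finitely often. Part (i) is proved.

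\subsection{Recurrence below the critical dimension}
\label{recurrence}

We use the notation of Section \ref{example}. Here and in the Appendix $|\cdot|$ is the maximum norm, and
\[
|x|_j=\max\{|z|,|w_1|,\dots,|w_j|\},\qquad G_j=\eta P_j/2.
\]
We regard $e_j$ also as a vector in the $j$th plane.

It is convenient to work in continuous time. Let $Y^0,\dots,Y^q$ be independent compound Poisson processes with L\'evy measures $\nu_0,\dots,\nu_q$. In a \emph{run of law $i$}, the position follows the unused increments of $Y^i$ up to a bounded stopping time. A \emph{control} is a succession of boundedly many runs, each chosen according to the past. We write $X$ for the current position.

A control has \emph{level $s$} if it runs law $0$ for total time at most $H^{\alpha s}$, and each other law for total time at most $H^{2s}$. A succession of at most $H$ controls of level $s$ has level $s+1$.

The statements below involve a scale $H^t$ or $H^u$. We write $o(1)$ for a bound that tends to zero when first $t$ (or $u$) and then $H$ tend to infinity, the first limit being taken as an upper limit. All other parameters are held fixed, and the bound is uniform over the permitted starting points.

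The following three lemmas are proved in the Appendix. The first limits the side effects of a control.

\begin{lemma}
\label{displacement}Let $Z$ be the displacement produced by a control of level $s\geq0$. The following hold with $C=C(\alpha,q)$.
\begin{description}
\item[(a)] For $r>0$, $\Prob(|Z|>H^{s+r})\leq CH^{-\alpha r}$.

\item[(b)] Suppose that only law $j\geq1$ is used. Except with probability $CH^{-2}$, all coordinates of $Z$ outside the $j$th plane have absolute value at most $H^{s-\Delta+1}$.

\item[(c)] Suppose that law $j\geq1$ is not used, and that $s\leq u+1$ with $u\in P_j\N$. Delete the jumps $\pm H^ue_j$ from $Z$. Except with probability $CH^{-\alpha}$, what remains in the $j$th plane has norm at most $H^{u-G_j+2}$. If $s\leq u-1$, the probability that there is any jump to delete is at most $H^{-\alpha}$.
\end{description}
\end{lemma}

The second describes what a planar law can achieve.

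\begin{lemma}
\label{plane}Fix $j\geq1$, real numbers $a<b<c$, and $G>0$.
\begin{description}
\item[(a)] From $|w_j|\leq H^{t+b}$, there is a run of law $j$ of level $t+c+1$ that ends with $|w_j|\leq H^{t+a}$, except with probability $\frac{b-a}{c-a}+o(1)$.

\item[(b)] From $|w_j|\leq H^t$, there is a run of law $j$ of level $t+1$ that ends with $|w_j-nH^te_j|\leq H^{t-G}$ for some integer $|n|\leq(\log H)^6$, except with probability $o(1)$.
\end{description}
\end{lemma}

The third concerns the heavy-tailed law. Its part (b) removes the integer $n$ left over by Lemma \ref{plane}(b).

\begin{lemma}
\label{line}Consider a run of law $0$.
\begin{description}
\item[(a)] If initially $|z|\leq H^t$, then $z$ reaches $0$ by time $H^{\alpha(t+1)}$, except with probability $o(1)$.

\item[(b)] Let $u\in P_j\N$, let $n$ be an integer with $|n|\leq(\log H)^6$, and suppose that initially $|z|\leq H^{u-1}$. Let $M$ be $n$ plus the signed number of jumps $\pm H^ue_j$ made so far. Then $(z,M)$ reaches $(0,0)$ by time $H^{\alpha(u+1)}$, except with probability $o(1)$.
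\end{description}
\end{lemma}

We combine these into the following descent property. What matters is that the margin $\ell$ does not depend on the depth $D$.

\begin{proposition}
\label{descent}The integers $P_1,\dots,P_q$ can be chosen so that the following holds for $j=0,\dots,q$.
\begin{description}
\item[(D$_j$)] For every $\delta>0$ there is $\ell\geq1$, depending only on $\delta,\alpha,P_1,\dots,P_j$, such that for every $D>0$, every admissible $\Delta$, and every starting point with $|x|_j\leq H^t$, some control of level $t+\ell$ using only the laws $0,\dots,j$ ends with $|X|_j\leq H^{t-D}$, except with probability $\delta+o(1)$.
\end{description}
\end{proposition}

\begin{proof}
Property (D$_j$) concerns only the first $2j+1$ coordinates, whose motion does not depend on $P_{j+1},\dots,P_q$. We may therefore choose the $P_j$ one at a time. Lemma \ref{line}(a) gives (D$_0$) with $\ell=1$.

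Assume (D$_{j-1}$), and let $\ell_0$ be its margin for $\delta=\eta/32$. Choose an even integer $P=P_j\geq\ell_0+7$, no smaller than the earlier ones, such that with $G=\eta P/2$,
\begin{equation}
\frac{\eta}{32}+\frac{2+q(\ell_0+5)}{P-3}+\frac{P-G+3}{2P-3}<p:=\frac12-\frac\eta8.\label{choice}
\end{equation}
This is possible because the left side tends to $\frac12-\frac\eta4+\frac\eta{32}$ as $P\to\infty$.

\smallskip
\emph{One round.} Let $u\in P\N$ and $|x|_j\leq H^u$. We construct a control, called a round, that aims at $|X|_j\leq H^{u-P}$. It consists of seven steps and is abandoned as soon as one of the stated outcomes fails.

We always apply Lemma \ref{plane}(a) with $t=u$ and $c=P-3$. The planar runs in steps 2, 3, 5 and 7 then have level $u+P-2$. Since $\Delta\geq3P$, Lemma \ref{displacement}(b) shows that each of them moves the coordinates outside its own plane by at most $H^{u-2P}$. In the list we leave out failure probabilities of size $o(1)$.

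\begin{enumerate}
\item Run law $0$ until $z=0$, as in Lemma \ref{line}(a). This has level $u+1$, so by Lemma \ref{displacement}(a) we end with $|X|_j\leq H^{u+2}$.

\item Run law $j$ until $|w_j|\leq H^u$. This fails with probability at most $2/(P-3)$.

\item Run law $j$ as in Lemma \ref{plane}(b). We obtain $|w_j-nH^ue_j|\leq H^{u-G}$ with $|n|\leq(\log H)^6$. At this point $|z|\leq2H^{u-2P}\leq H^{u-1}$.

\item Run law $0$ as in Lemma \ref{line}(b). Then $z=0$, and the jumps $\pm H^ue_j$ have cancelled $nH^ue_j$. This run has level $u+1$. By Lemma \ref{displacement}(c) and (a),
\[
|w_j|\leq2H^{u-G+2},\qquad|w_i|\leq H^{u+3}\quad(1\leq i<j).
\]

\item For $i=1,\dots,j-1$ in turn, run law $i$ until $|w_i|\leq H^{u-\ell_0-2}$. Each run fails with probability at most $(\ell_0+5)/(P-3)$. Afterwards $|X|_{j-1}\leq H^{u-\ell_0-1}$ and $|w_j|\leq3H^{u-G+2}$.

\item Apply (D$_{j-1}$) with $t=u-\ell_0-1$ and $D=P$. Except with probability $\eta/32$, we obtain $|X|_{j-1}\leq H^{u-P-2}$. This control has level $u-1$ and does not use law $j$. By both assertions of Lemma \ref{displacement}(c), we still have $|w_j|\leq H^{u-G+3}$.

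\item Run law $j$ until $|w_j|\leq H^{u-P}$. This fails with probability at most $(P-G+3)/(2P-3)$.
\end{enumerate}

If all steps succeed, then $|X|_j\leq H^{u-P}$. By (\ref{choice}), the round fails with probability at most $p$ once $H$ and then $u$ are large.

A round consists of at most $q+5$ controls of level $u+P-2$, so it has level $u+P-1$. By Lemma \ref{displacement}(a), whether or not it succeeds, it ends with
\begin{equation}
|X|_j\leq H^{u+P},\label{ceiling}
\end{equation}
except with probability $o(1)$.

\smallskip
\emph{Iteration of rounds.} Given $\delta>0$, choose $m\in\N$ with $(p/(1-p))^m\leq\delta/2$. Let $u_0$ be the least multiple of $P$ with $u_0\geq t$. Perform rounds in succession, starting with $u=u_0$. Replace $u$ by $u-P$ after a success and by $u+P$ after a failure. Stop as soon as $u\leq t-D$, or $u=u_0+mP$, or (\ref{ceiling}) is violated, or $n_1$ rounds have been performed.

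Until then, $(u-u_0)/P$ is dominated by a random walk that steps up with probability $p<1/2$ and down otherwise. This walk reaches $m$ with probability at most $\delta/2$. We can choose $n_1=n_1(\delta,p,D/P)$ so that it falls below $-1-D/P$ within $n_1$ steps, except with probability $\delta/2$. As $n_1$ is fixed, a violation of (\ref{ceiling}) has probability $o(1)$.

The procedure therefore ends with $|X|_j\leq H^{t-D}$, except with probability $\delta+o(1)$. Each round has level $u_0+mP-1$. For $H\geq n_1$, the whole control has level $u_0+mP\leq t+(m+1)P$. This is (D$_j$) with $\ell=(m+1)P$.
\end{proof}

We now prove part (ii). Fix $P_1,\dots,P_q$ as above and $\Delta=3P_q$. Take $\ell$ from (D$_q$) with $\delta=1/4$, and let $D=2\ell+6$. Put $T(x)=\log_H(1\vee|x|)$.

For $H$ large there is $t_0\geq D$ with the following property. From every $x$ with $t=T(x)\geq t_0$, some control of level $t+\ell$ ends with $T(X)\leq t-D$ with probability at least $1/2$. By Lemma \ref{displacement}(a), if $H$ has been chosen large enough, the same control satisfies
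\[
\E\big(T(X)-t-\ell-1\big)^+\leq\int_0^\infty CH^{-\alpha r}dr\leq1.
\]
Hence
\[
\E T(X)\leq t+\ell+2-D/2=t-1.
\]
Since $T\geq0$, repeating these controls brings the process to the finite set $\{T<t_0\}$ almost surely.

From this set, run law $1$ until the origin is reached or one unit of time has elapsed. The origin is reached with probability bounded below. Repeating the whole procedure, we reach the origin almost surely after finitely many controls.

If $v$ is jointly superharmonic, then $v(X)$ is a bounded supermartingale during every run. Optional stopping gives $v(x)\geq v(0)$ for all $x$. Lemma \ref{colouring} now proves (ii) for $d=2k-1$.

For smaller $d$, project the laws onto the first $d$ coordinates. A jointly superharmonic function for the projected laws lifts to one for the original laws, so Lemma \ref{colouring} applies again. The tail bound follows from (\ref{tails}).

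\subsection{Laws with finite variance}
\label{variance}

We use the following case of the balancing theorem of Eldan, Nazarov and Peres \cite{ENP}. If $d\geq3$, $k\leq d-1$ and $Q_1,\dots,Q_k$ are positive definite $d\times d$ matrices, then there is a matrix $B$ with
\[
\tr(B^TQ_iB)>2\lambda_{\max}(B^TQ_iB),\qquad i=1,\dots,k.
\]
The inequalities are strict, so $B$ may be taken invertible. After a linear change of coordinates, the covariance matrices in part (iii) thus satisfy $\tr Q_i\geq(2+2\gamma)\lambda_{\max}(Q_i)$ for some $\gamma>0$. In this subsection $|\cdot|$ is the Euclidean norm.

For $r\geq1$ let $V_r(x)=(1+|x|^2/r^2)^{-\gamma/2}$, and write $\rho^2=r^2+|x|^2$. There is $c>0$, independent of $r$ and $x$, such that
\[
\tr(Q_iD^2V_r)=\frac{\gamma V_r}{\rho^2}\Big(-\tr Q_i+(\gamma+2)\frac{x\cdot Q_ix}{\rho^2}\Big)\leq-\frac{4cV_r}{\rho^2}.
\]
Moreover $|DV_r|=\gamma|x|V_r/\rho^2$ and $|D^2V_r|\leq CV_r/\rho^2$, while $|D^3V_r(x+y)|\leq CV_r(x)/\rho^3$ for $|y|\leq|x|/2$. For $\theta\in(0,1/2)$ put
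\[
L_iV(x)=\int_{|y|\leq\theta|x|}\big(V(x+y)-V(x)\big)\mu_i(dy).
\]
Taylor's formula and the zero mean of $\mu_i$ give
\[
L_iV_r(x)\leq\frac{V_r(x)}{\rho^2}\Big(-2c+C\theta+\frac C\theta\int_{|y|>\theta|x|}|y|^2\mu_i(dy)\Big).
\]
Fix $\theta$ small and then $R_0\geq1$ large. Then, for all $i$ and all $r\geq1$,
\begin{equation}
L_iV_r(x)\leq-\frac{cV_r(x)}{r^2+|x|^2}\qquad\text{for }|x|\geq R_0.\label{truncated}
\end{equation}

The numbers $\varepsilon_n=4^n\sum_i\mu_i(|y|>\theta2^n)$, $n\geq0$, are summable because the second moments are finite. For $R\geq R_0$ define
\[
U=(1+R^2)^{\gamma/2}V_1+c^{-1}5^{1+\gamma/2}\sum_{n\geq0}\varepsilon_nV_{2^n}.
\]
Then $U\geq1$ on $\{|x|\leq R\}$, and $U(x)\to0$ as $|x|\to\infty$.

Let $|x|>R$, and choose $n$ with $2^n\leq|x|<2^{n+1}$. Apply (\ref{truncated}) to every term of $U$ and retain only the contribution of $\varepsilon_nV_{2^n}$. This gives
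\[
L_iU(x)\leq-4^{-n}\varepsilon_n\leq-\mu_i(|y|>\theta|x|).
\]
Therefore
\[
\mu_i(U\wedge1)(x)\leq U(x)+L_iU(x)+\mu_i(|y|>\theta|x|)\leq U(x).
\]
It follows that $U\wedge1$ is jointly superharmonic, so $U(X_n)\wedge1$ converges almost surely.

By (A1) and the zero mean assumption, there is $c'>0$ such that each $\mu_i$ gives mass at least $c'$ to $\{y_1>c'\}$. Hence the walk is almost surely unbounded, and the limit above is $0$. The ball $\{|x|\leq R\}$ is thus visited finitely often. This proves part (iii) and completes the proof of Theorem \ref{main}.

\appendix

\section{Appendix}

\subsection{The displacement of a control}

\begin{proof}[Proof of Lemma \ref{displacement}]
The contribution of law $i$ to $Z$ is the value of $Y^i$ at a random time. This time is at most $H^{\alpha s}$ for $i=0$ and at most $H^{2s}$ for $i\geq1$. It is therefore enough to bound suprema of the $Y^i$ over these deterministic intervals. By symmetry, each truncated process below is a martingale.

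(a) Put $R=H^{s+r}$. By (\ref{tails}), $Y^0$ makes a jump larger than $R$ with probability at most $CH^{\alpha s}R^{-\alpha}$, and its other jumps have total variance at most $CH^{\alpha s}R^\eta$. The other processes have variance at most $CH^{2s}$. Doob's inequality gives the bound $CH^{-\alpha r}+CH^{-2r}$.

(b) These coordinates move only through $\nu_*$, with variance at most $H^{2s-2\Delta}$. Apply Doob's inequality.

(c) A jump $\pm H^{u'}e_j$ with $u'\geq u+P_j$ occurs with probability at most $CH^{\alpha(u+1)-\alpha(u+P_j)}\leq CH^{-\alpha}$. The jumps $\pm H^{u'}e_j$ with $u'\leq u-P_j$, together with those coming from $\nu_*$, have variance at most
\[
CH^{\alpha(u+1)+\eta(u-P_j)}+CH^{2(u+1-\Delta)}\leq CH^{2(u-G_j+1)}.
\]
Doob's inequality gives the first assertion. The jumps $\pm H^ue_j$ occur at rate $H^{-\alpha u}$ under law $0$, which gives the second.
\end{proof}

\subsection{The estimates for the planar laws}

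\begin{proof}[Proof of Lemma \ref{plane}]
Under law $j$, the component $w_j$ is a planar simple random walk with variance $1+H^{-2\Delta}$ per coordinate and per unit time. Fix $H$, and rescale space by $H^t$ and time by $H^{2t}$. By Donsker's theorem, the walk converges as $t\to\infty$ to a Brownian motion $W$, along every convergent sequence of rescaled starting points.

Entering a given open set before a given time is an open event in path space, and the rescaled starting points lie in a compact set. It therefore suffices to prove the corresponding estimates for $W$, with open targets. All discs below are Euclidean.

(a) Start in the disc of radius $2H^b$. Since the logarithm of the radius is harmonic, $W$ reaches radius at most $H^a/2$ before radius $H^c$ with probability at least
\[
\frac{\log(H^{c-b}/2)}{\log(2H^{c-a})}=\frac{c-b}{c-a}-o(1).
\]
The expected exit time from the larger disc is at most $H^{2c}$. By Markov's inequality, the exit time is less than $H^{2c+2}$ with probability $1-o(1)$.

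(b) Put $L=\log H$ and start from $|w|\leq1$. Divide the path into cycles. In each cycle, wait until $W$ meets the axis $\R e_j$, choose a point $ne_j$, $n\in\Z$, within distance $1/2$, and wait until $W$ leaves the unit disc about that point.

Given the past, $W$ visits the concentric disc of radius $H^{-G}/2$ during a cycle with probability at least $\log2/\log(2H^G)\geq c_G/L$. Hence one of the first $\lceil L^2\rceil$ cycles is successful with probability $1-o(1)$.

Every cycle starts within distance $1$ of the axis, so it lasts longer than $s$ with probability at most $Cs^{-1/2}$. Taking $s=L^6$ and using a union bound, these cycles are all completed before time $L^9$ with probability $1-o(1)$. By Doob's inequality, $|W|\leq L^5$ up to that time with probability $1-o(1)$. Thus, with probability $1-o(1)$, the process enters the open disc of radius $H^{-G}$ about some $ne_j$ with $|n|\leq L^6$ before time $H^2$.
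\end{proof}

\subsection{The estimates for the heavy-tailed law}

Consider a symmetric continuous-time random walk on $\Z^m$ with characteristic exponent $\Psi$, and let $\tau$ be its hitting time of $0$. Its resolvent kernel is
\[
r_\lambda(v)=(2\pi)^{-m}\int_{[-\pi,\pi]^m}\frac{\cos(\xi\cdot v)}{\lambda+\Psi(\xi)}d\xi,
\]
and the strong Markov property gives $\E_ve^{-\lambda\tau}=r_\lambda(v)/r_\lambda(0)$. Since $1-e^{-1}>1/2$,
\begin{equation}
\Prob_v(\tau>1/\lambda)\leq2\int\frac{1-\cos(\xi\cdot v)}{\lambda+\Psi(\xi)}d\xi\bigg/\int\frac{d\xi}{\lambda+\Psi(\xi)}.\label{hitting}
\end{equation}

\begin{proof}[Proof of Lemma \ref{line}]
The constants in this proof depend only on $\alpha$. Under law $0$, the coordinate $z$ has exponent
\[
\chi(\xi)=H^{-2\Delta}(1-\cos\xi)+\sum_{l\in\mathcal O}H^{-\alpha l}\big(1-\cos(H^l\xi)\big).
\]
We claim that
\begin{equation}
cH^{-2\eta}|\xi|^\alpha\leq\chi(\xi)\leq C|\xi|^\alpha,\qquad|\xi|\leq\pi.\label{chi}
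\end{equation}
For the upper bound, split the sum at $H^l|\xi|=1$. For the lower bound, let $\xi\neq0$ and take the largest $l\in\mathcal O$ with $H^l|\xi|\leq\pi$. Then $H^l|\xi|>\pi H^{-2}$, and the corresponding term is at least $c|\xi|^\alpha(H^l|\xi|)^\eta$. This proves (\ref{chi}). As $1<\alpha<2$, it follows that
\begin{equation}
\int_{-\pi}^\pi\frac{1-\cos(\xi z)}{\chi(\xi)}d\xi\leq CH^{2\eta}|z|^{\alpha-1}.\label{potential}
\end{equation}

(a) Apply (\ref{hitting}) with $\lambda=H^{-\alpha(t+1)}$. By (\ref{chi}), the denominator is at least $c\lambda^{1/\alpha-1}=cH^{(\alpha-1)(t+1)}$. By (\ref{potential}), the failure probability is at most $CH^{2\eta-(\alpha-1)}=CH^{3\eta-1}$. This tends to zero because $\eta<1/3$.

(b) Put
\[
\lambda=H^{-\alpha(u+1)},\qquad\beta=H^{-\alpha u/2},\qquad\sigma=H^{\eta(u-1)/2},\qquad S=\frac1{\sigma\beta}=H^{(\alpha-1)u+\eta/2}.
\]
The pair $(z,M)$ has exponent $\Psi(\xi,\omega)=\chi(\xi)+\beta^2(1-\cos\omega)$. Since $u$ is even, $u-1$ and $u+1$ are consecutive elements of $\mathcal O$. Hence
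\begin{align}
\chi(\xi)&\leq C(\sigma^2\xi^2+\lambda)&&\text{for }|\xi|\leq\pi,\label{gaussup}\\
\chi(\xi)&\geq c\sigma^2\xi^2&&\text{for }|\xi|\leq\pi H^{1-u}.\label{gausslow}
\end{align}

By (\ref{gaussup}) and the substitution $\xi=\beta\zeta/\sigma$, the denominator in (\ref{hitting}) is at least
\[
cS\iint_{[-1,1]^2}\frac{d\zeta\,d\omega}{H^{-\alpha}+\zeta^2+\omega^2}\geq cS\log H.
\]
In the numerator, use
\[
1-\cos(\xi z+\omega n)\leq2\big(1-\cos(\xi z)\big)+2\big(1-\cos(\omega n)\big).
\]
By (\ref{potential}), the first term contributes at most $CH^{2\eta+(\alpha-1)(u-1)}\leq CS$. By (\ref{chi}), the same bound holds for the second term on the region $|\xi|>\pi H^{1-u}$. On the remaining region, (\ref{gausslow}) bounds its contribution by
\[
C\int_{-\pi}^\pi\int_\R\frac{1-\cos(\omega n)}{\sigma^2\xi^2+\beta^2\omega^2}d\xi\,d\omega=C\pi S\int_{-\pi}^\pi\frac{1-\cos(\omega n)}{|\omega|}d\omega\leq C'S\log(2+|n|).
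\]
The failure probability is therefore at most $C\log(2+|n|)/\log H$. This tends to zero for $|n|\leq(\log H)^6$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS} I. Benjamini, G. Kozma and B. Schapira, A balanced excited random walk, \emph{C. R. Math. Acad. Sci. Paris} 349 (2011), 459--462.

\bibitem{CF} K. L. Chung and W. H. J. Fuchs, On the distribution of values of sums of random variables, \emph{Mem. Amer. Math. Soc.} 6 (1951).

\bibitem{DKL} R. Durrett, H. Kesten and G. Lawler, Making money from fair games, in \emph{Random Walks, Brownian Motion, and Interacting Particle Systems}, Birkh\"auser, 1991, 255--267.

\bibitem{ENP} R. Eldan, F. Nazarov and Y. Peres, How many matrices can be spectrally balanced simultaneously?, \emph{Israel J. Math.} 224 (2018), 385--406.

\bibitem{GMMW} N. Georgiou, M. V. Menshikov, A. Mijatovi\'c and A. R. Wade, Anomalous recurrence properties of many-dimensional zero-drift random walks, \emph{Adv. in Appl. Probab.} 48A (2016), 99--118.

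\bibitem{Kem} J. H. B. Kemperman, The oscillating random walk, \emph{Stochastic Process. Appl.} 2 (1974), 1--29.

\bibitem{KX} D. Khoshnevisan and Y. Xiao, Level sets of additive L\'evy processes, \emph{Ann. Probab.} 30 (2002), 62--100.

\bibitem{Orn} D. Ornstein, On the existence of stationary optimal strategies, \emph{Proc. Amer. Math. Soc.} 20 (1969), 563--569.

\bibitem{Peng} S. Peng, \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}, Springer, 2019.

\bibitem{PPS} Y. Peres, S. Popov and P. Sousi, On recurrence and transience of self-interacting random walks, \emph{Bull. Braz. Math. Soc. (N.S.)} 44 (2013), 841--867.

\bibitem{RF} B. A. Rogozin and S. G. Foss, Recurrency of an oscillating random walk, \emph{Theory Probab. Appl.} 23 (1978), 155--162.

\end{thebibliography}

\end{document}
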